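\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[hmargin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\lcm}{lcm}

\title[Oscillations in the Titchmarsh divisor problem]{Oscillations of power size in the Titchmarsh and additive divisor problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the error terms in the asymptotic formulas for $\sum_{p\le x}\tau(p-h)$ and $\sum_{n\le x}\tau_k(n)\tau(n-h)$, where $h\ne0$ and $k$ are fixed. We prove unconditionally that they are $\Omega(x^c)$ for an absolute constant $c>0$, whatever smooth main term is subtracted. This follows from a lower bound of square-root strength for the same sums over short intervals. As a byproduct, the error term in the count of consecutive squarefree integers is $\Omega(x^{1/12-\epsilon})$.
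\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result and background}
In 1930, Titchmarsh \cite{Ti} asked for the mean value of the divisor function $\tau$ over the shifted primes $p-h$, for a fixed integer $h\neq0$. Linnik \cite{Li} gave the first unconditional answer. Later, Fouvry \cite{Fo} and Bombieri, Friedlander and Iwaniec \cite{BFI} proved that
\begin{equation}\label{titch}
\sum_{|h|<p\le x}\tau(p-h)=C_hx+C_h'\operatorname{li}(x)+E_0(x),
\end{equation}
with $E_0(x)\ll x(\log x)^{-N}$ for every $N$. Drappeau \cite{Dr} deduced a power saving from the Riemann hypothesis for Dirichlet $L$-functions.

A companion question is the additive divisor problem
\begin{equation}\label{add}
\sum_{|h|<n\le x}\tau_k(n)\tau(n-h)=xP_{k,h}(\log x)+E_k(x),
\end{equation}
where $P_{k,h}$ is a polynomial of degree $k$. Here a power saving is known for every $k\ge2$, see Drappeau \cite{Dr} and Topacogullari \cite{To}. For conjectures on such sums we refer to Ng and Thom \cite{NT}.

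Much less is known about lower bounds. Motohashi \cite{Mo} proved that $E_2(x)=\Omega(x^{1/2})$, by means of a spectral expansion which is accurate at that scale. No such expansion is available for $E_0$, or for $E_k$ with $k\ge3$. In these cases the only lower bound we know of comes from a single large term of the sum, and has the shape $\exp(c\log x/\log\log x)$. Thus the estimate $O(x^\epsilon)$ had not been excluded. Here we exclude it.

We say that $f$ has \emph{type $0$} if it is the indicator function of the primes. For real $z>0$, we say that $f$ has \emph{type $z$} if it is multiplicative, $f(p)=z$ for all primes $p$, and $0\le f\le\tau_A$ for some integer $A$. By a \emph{smooth main term} we mean a real $C^2$ function $M$ such that $M'(x)\ll x^{1/10}$ and $M''(x)\ll x^{-9/10}$. We put
\[
E(x)=\sum_{|h|<n\le x}f(n)\tau(n-h)-M(x).
\]

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $h\neq0$, let $f$ have type $z\ge0$ and let $M$ be any smooth main term. Then, for all large $X$,
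\[
\sup_{X\le x\le3X}|E(x)|\ge X^c.
\]
In particular, the error terms in \eqref{titch} and \eqref{add} are $\Omega(x^c)$.
\end{theorem}

\begin{example}
The theorem applies to $f=\tau_z$ for every real $z>0$. It also applies to $f=1/\tau$, that is, to the sum of $\tau(n-h)/\tau(n)$. Any finite real linear combination of functions $\operatorname{Re}(ax^{s}(\log x)^b)$ with $\operatorname{Re}s\le1$ may be added to $M$. Hence no finite list of secondary terms of this kind removes the oscillation.
\end{example}

\begin{remark}
Square-root heuristics suggest that every $c<1/2$ is admissible in \eqref{titch} and \eqref{add}, and we fall well short of this. Our constant is small. It is determined by the exponents in Lemma~\ref{cited}, and we have not computed it.
\end{remark}

In short intervals we do reach the square root of the length.

\begin{theorem}\label{short}
There is an absolute constant $\theta_0\in(0,1/4)$ with the following property. Let $h,f,z,M$ be as above, let $0<\theta\le\theta_0$ satisfy $z(1-\theta)^{z-1}\ne2\theta$, and let $H=X^\theta$. Then, for all large $X$,
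\[
\frac1X\int_X^{2X}|E(x+H)-E(x)|^2\,dx\gg H(\log X)^{2z-1}.
\]
\end{theorem}

The function $z(1-\theta)^{z-1}-2\theta$ is strictly decreasing on $[0,1/2]$. So at most one value of $\theta$ is excluded, and none in the case of the primes.

\subsection{Outline of the proof}
Fix a smooth function $w\ge0$, supported in $[1,2]$ and of integral $1$. For a sequence $(a_n)$, put $W(x)=w(x/X)$ and
\begin{equation}\label{defS}
S(q)=\sum_na_nW(n)e(n/q).
\end{equation}
The sequence $a_n=f(n)\tau(n-h)$ is not equidistributed modulo a prime $q$, because of the classes $0$ and $h$. Each $q$ should therefore contribute to $E$ a wave of period $q$, and $S(q)$ measures its amplitude. These waves are dilates of one another and their Gram matrix is almost diagonal. So they cannot cancel in mean square, however large the remaining part of $E$ may be.

This way of bounding a variance from below goes back to Roth \cite{Ro}, and was developed by Friedlander and Goldston \cite{FG} and by Harper and Soundararajan \cite{HS}. Our task is to evaluate $S(q)$ when $q$ is a power of $X$.

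\begin{theorem}\label{expsum}
Let $f$ have type $z\geq0$ and $a_n=f(n)\tau(n-h)$. There is $C=C(f,h)>0$ such that, for fixed $0<\theta\le\theta_0$ and $Q=2X^\theta$,
\[
\sum_{\substack{Q<q\le2Q\\ q\text{ prime}}}S(q)=\frac{C\log2}{\theta}\Big(z(1-\theta)^{z-1}-2\theta+o(1)\Big)X(\log X)^{z-1}.
\]
\end{theorem}

There are two difficulties. First, $S(q)$ has size about $X/q$, so we need a power saving. We obtain it from Drappeau's form of the dispersion method, while the average over $q$ takes the place of a zero-free strip. Second, when $z=0$, the deficit in the class $0$ and the excess in the class $h$ cancel to first order. What survives is the term $-2\theta$, which comes from the divisors of $n-h$ between $\sqrt X/q$ and $\sqrt X$.

\subsection{A byproduct}
Carlitz \cite{Ca} counted consecutive squarefree integers with error $O(x^{2/3+\epsilon})$, and the exponent was lowered by Heath-Brown \cite{HB1} and by Reuss \cite{Re}. Using squares of primes as periods, we obtain an explicit lower bound.

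\begin{proposition}\label{sqf}
For every $\epsilon>0$,
\[
\sum_{n\le x}\mu^2(n)\mu^2(n+1)-x\prod_p\Big(1-\frac2{p^2}\Big)=\Omega(x^{1/12-\epsilon}).
\]
\end{proposition}

\section{Notation}
\subsection{Asymptotic notation}
Throughout, $X$ is large and $\LL=\log X$. Implied constants may depend on $f,h,M,\theta$, on the fixed smooth weights, and on $\epsilon$ or $N$ when these appear. The letter $B$ denotes a constant depending on $f$, not always the same one. We write $F=\Omega(G)$ when $\limsup|F|/G>0$.

\subsection{Number-theoretic notation}
The letter $p$ denotes a prime, $e(x)=e^{2\pi ix}$, $\varphi$ is Euler's function and $\ast$ is Dirichlet convolution. A sequence is \emph{divisor-bounded} if it is $O(\tau(n)^B)$. We write $g$ for a positive divisor of $h$, and $h_g=h/g$. For $R\ge1$ we put
\[
u_R(n;s)=\frac1{\varphi(s)}\sum_{\substack{\psi\bmod s\\ \cond\psi>R}}\psi(n)
=\ind_{n\equiv1\bmod s}-\frac1{\varphi(s)}\sum_{\substack{\psi\bmod s\\ \cond\psi\le R}}\psi(n).
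\]
This vanishes unless $(n,s)=1$, and
\begin{equation}\label{trivial}
|u_R(n;s)|\le\ind_{n\equiv1\bmod s}+R\tau(s)/\varphi(s).
\end{equation}

\section{Multiplicative preliminaries}
We begin with the local densities. For an integer $\ell\ne0$, let
\[
\kappa(\ell)=\prod_{p\mid\ell}\Big(1-\frac1p\Big)\prod_{p\nmid\ell}\Big(1+\frac1{p(p-1)}\Big),
\qquad \rho(n)=\sum_{g\mid(n,h)}\kappa(nh/g^2).
\]

\begin{lemma}\label{densities}
For $0<|\ell|\le X^2$ and $Y\ge X^{1/4}$, we have
\begin{equation}\label{phi}
\sum_{t\le Y,\ (t,\ell)=1}\frac1{\varphi(t)}=\kappa(\ell)\big(\log Y+O(\log\LL)\big).
\end{equation}
If $f$ has type $z\ge0$, there is $C>0$ such that
\begin{equation}\label{mean}
\sum_nf(n)\rho(n)w(n/x)\sim Cx(\log x)^{z-1}\qquad(x\to\infty).
\end{equation}
\end{lemma}
\begin{proof}
We may take $\ell>0$. Insert $1/\varphi(t)=t^{-1}\sum_{d\mid t}\mu^2(d)/\varphi(d)$ and use
\[
\sum_{v\le Z,\ (v,\ell)=1}\frac1v=\frac{\varphi(\ell)}\ell\Big(\log Z+\gamma+\sum_{p\mid\ell}\frac{\log p}{p-1}\Big)+O\Big(\frac{\tau(\ell)}Z\Big).
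\]
The sum over $p\mid \ell$ is $O(\log\LL)$ and $\kappa(\ell)\gg1/\log\LL$, so \eqref{phi} follows.

For $z=0$, \eqref{mean} is the prime number theorem, with $C=\kappa(h)$. In general, $\rho(n)$ is a product of local factors. Hence $\rho(n)/\rho(1)$ is multiplicative; it is also positive, bounded, and equal to $1+O(1/p)$ at primes. For $z>0$, \eqref{mean} then follows from Wirsing's theorem \cite{Wi} and partial summation.
\end{proof}

Next we decompose $f$. The argument is a variant of the identity of Linnik's type used by Drappeau and Topacogullari \cite{DT}.

\begin{lemma}\label{decomp}
Let $0<\eta\le1/20$. There is $\eta_1\in(0,\eta)$, depending only on $\eta$, such that for $f$ of type $z\geq 0$, $g\mid h$ and $m\le2X/g$,
\begin{equation}\label{dec}
f(gm)=\sum_{i=1}^3(\lambda_i\ast\tau_i)(m)+\int(\alpha_\omega\ast\beta_\omega)(m)\,d\nu(\omega)+f^\flat(m).
\end{equation}
Here $\lambda_i,\alpha_\omega,\beta_\omega$ are uniformly divisor-bounded, $\lambda_i$ is supported in $[1,X^{3\eta}]$, $\beta_\omega$ is supported in $[X^{\eta_1},2X^{1/4}]$, the complex measure $\nu$ has total variation $O(\LL)$, and $\sum_m|f^\flat(m)|\ll X^{1-\eta/3}$.
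\end{lemma}
\begin{proof}
Suppose first that $g=1$. Let $y=X^\eta$, $K=\lceil2/\eta\rceil$ and $\eta_1=\eta/(2K)$. If $z>0$, put $f_0=f$ and $b_v=z^v$. If $z=0$, put $f_0(n)=\ind_{n=1}$ and $b_v=\ind_{v=1}$. Solving a Vandermonde system, we find constants $c_j$ with
\[
b_v=\sum_{j=1}^Kc_jj^v\qquad(0\le v<K).
\]
Let $F_j$ be the multiplicative function equal to $f_0$ on the powers of primes $p\le y$ and to $\tau_j$ on the powers of primes $p>y$.

Call $n\le2X$ exceptional if $n\le y^2$, or if $n$ is divisible by some $p^v>y$ with $v\ge2$. There are $O(X/\sqrt y)$ exceptional integers, so any divisor-bounded sequence supported on them may be put into $f^\flat$. On the other integers $n\le 2X$ we have $f=\sum_jc_jF_j$, since they have fewer than $K$ prime factors above $y$.

We have $F_j=\gamma_j\ast\tau_j$, where $\gamma_j$ is multiplicative, divisor-bounded and supported on integers $u$ with no prime factor above $y$. By the previous paragraph we may discard those $u$ which have a prime power factor above $y$.

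Suppose that $u>y$. Multiply together the prime powers $p^v\|u$, in increasing order of $p$, until the product exceeds $y$. This gives a unique factorization $u=u_1u_2$ with $y<u_1\le y^2$ and $\gamma_j(u)=\gamma_j(u_1)\gamma_j(u_2)$. The only condition linking the two variables is $P^+(u_1)<P^-(u_2)$, where $P^+$ and $P^-$ denote the largest and smallest prime factors and $P^-(1)=\lfloor y\rfloor+1$. Its indicator is
\[
\int_0^1e\big(\omega P^-(u_2)-\omega P^+(u_1)\big)\sum_{1\le v\le y}e(-v\omega)\,d\omega ,
\]
and the sum over $v$ has $L^1$ norm $O(\LL)$. So these terms go into the integral in \eqref{dec}, with $u_1$ as the variable of $\beta_\omega$.

For $u\le y$ we decompose $\tau_j$ instead. Write $\tau_1=I_0+I_1+I_2$, where $I_0,I_1,I_2$ are the indicators of $[1,y^{1/K}]$, $(y^{1/K},(2X)^{1/4}]$ and $((2X)^{1/4},\infty)$. A convolution containing the factor $I_1$ goes into the integral in \eqref{dec}, and $I_2^{\ast4}$ vanishes on $[1,2X]$. We may therefore replace $\tau_j$ by
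\[
\sum_{i=0}^{\min(3,j)}\binom jiI_0^{\ast(j-i)}\ast(\tau_1-I_0)^{\ast i}.
\]
After expanding and convolving with the part $u\le y$ of $\gamma_j$, we get terms $\lambda_i\ast\tau_i$ with $0\le i\le3$ and $\lambda_i$ supported in $[1,y^2]$. Here $\tau_0(n)=\ind_{n=1}$, and the term $i=0$ goes into $f^\flat$.

For general $g$, apply to each convolution the identity
\[
(\alpha\ast\beta)(gm)=\sum_{g_1g_2=g}\ \sum_{\substack{ab=m\\(a,g_2)=1}}\alpha(g_1a)\beta(g_2b).
\]
Since $\tau_i(p^v)$ is a polynomial in $v$ of degree $i-1$, the function $b\mapsto\tau_i(g_2b)$ is the convolution of $\tau_i$ with a function supported on the divisors of $g_2^{\,i}$. This gives \eqref{dec}.
\end{proof}

\section{Correlations with additive characters}
We use three known results. The first is due to Friedlander and Iwaniec \cite{FI} when $i=3$ (see also \cite{HB2}), and is classical when $i\le2$. The second is a special case of \cite[Theorem 5.1]{Dr}. The third is the case $D=1$ of \cite[Theorem 1.2]{DT}.

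\begin{lemma}\label{cited}\leavevmode
\begin{enumerate}[\rm i.]
\item There is an absolute $\delta_0\in(0,1/2)$ such that, for $i\le3$, $s\le x^{1/2+\delta_0}$ and $(b,s)=1$,
\[
\sum_{\substack{n\le x\\n\equiv b\bmod s}}\tau_i(n)=\frac1{\varphi(s)}\sum_{\substack{n\le x\\(n,s)=1}}\tau_i(n)+O\Big(\frac{x^{1-\delta_0}}s\Big).
\]
\item For every $\sigma>0$ there is $\delta_1>0$ such that the following holds. Let $\alpha,\beta$ be bounded by $1$ and supported in $(N_1,2N_1]$ and $(N_2,2N_2]$ respectively, and let $x=N_1N_2$. If $x^{1/4}\le Z\le x^{1/2+\delta_1}$, $x^\sigma\le N_2\le Z^{2/3-\sigma}$ and $1\le|\ell|,R\le x^{\delta_1}$, then
\[
\sum_{\substack{Z<s\le2Z\\(s,\ell)=1}}\sum_{a,b}\alpha(a)\beta(b)u_R(ab\bar\ell;s)\ll\frac{x^{1+\epsilon}}R .
\]
\item There is an absolute $\delta_2>0$ such that, for $f$ of type $z>0$, fixed $h\ne0$, $1\le q\le x^{\delta_2}$ and every $N$,
\[
\sum_{|h|/q<m\le x}f(m)\tau(qm-h)=\sum_{m\le x}\ \sum_{\substack{r\le\sqrt{qm}\\(qm,r)=(h,r)}}\frac{2f(m)}{\varphi(r/(h,r))}+O\Big(\frac x{(\log x)^N}\Big).
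\]
\end{enumerate}
\end{lemma}

We now fix the constants. Take $\eta=\delta_0/10$ in Lemma~\ref{decomp} and $\sigma=\eta_1/2$ in part ii, and put
\[
\delta=\min(\eta_1/20,\delta_1/2),\qquad R=X^\delta,\qquad\theta_0=\min(\delta/6,\delta_2/2).
\]
All these exponents are absolute. In the rest of this section, $0<\theta\le\theta_0$, $Q=2X^\theta$ and $q\in(Q,2Q]$ is prime. Thus $q\nmid h$ and $q\le R$.

Fix a smooth nondecreasing function $V$ which vanishes on $(-\infty,-1]$ and satisfies $V(v)+V(-v)=1$. Pairing complementary divisors gives $\tau(n)=2\sum_{r\mid n}V(\log(n/r^2))$. Put
\[
U(x,r)=W(x)V(\log(x/r^2)),
\]
which vanishes for $r>3\sqrt X$. By Mellin inversion,
\begin{equation}\label{mellin}
U(x,r)=\int_{\mathbb R}\widehat U(v,r)x^{iv}\,dv,
\end{equation}
where both the supremum and the total variation of $r\mapsto\widehat U(v,r)$ are $O((1+|v|)^{-2})$.

Let $S^*(q)$ be the part of \eqref{defS} with $q\nmid n$, for $a_n=f(n)\tau(n-h)$. Given $r\mid n-h$, write $g=(r,h)$, $r=gs$ and $n=gm$. Replacing $n-h$ by $n$ inside $V$, we obtain
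\begin{equation}\label{open}
S^*(q)=2\sum_{g\mid h}\ \sum_{(s,h_g)=1}\ \sum_{\substack{m\equiv h_g\bmod s\\q\nmid m}}f(gm)e(gm/q)U(gm,gs)+O(X^\epsilon).
\end{equation}
We shall detect the congruence by characters. The next lemma disposes of those of large conductor.

\begin{lemma}\label{large}
For $g\mid h$ we have
\[
\sum_{(s,h_g)=1}\ \sum_{q\nmid m}f(gm)e(gm/q)U(gm,gs)\,u_R(m\overline{h_g};s)\ll\frac{qX^{1+\epsilon}}R .
\]
\end{lemma}
\begin{proof}
Insert \eqref{dec}. By \eqref{trivial}, the term $f^\flat$ contributes $O(RX^{1-\eta/3+\epsilon})$, which is acceptable.

Consider $\lambda_i\ast\tau_i$. Write $m=ab$ with $a\le X^{3\eta}$, and fix $a$ and $s$ with $(a,qs)=1$. The function
\[
b\longmapsto\ind_{q\nmid b}\,e(gab/q)\,u_R(ab\overline{h_g};s)
\]
has period $s'=\lcm(q,s)$ and is supported on the reduced classes. It is a linear combination of products $\chi\psi$, with $\chi$ a character modulo $q$ and $\cond\psi>R\ge q$. Hence its sum over a period is zero. By \eqref{trivial}, the sum of its absolute values over a period is $O(R\tau(s)s'/s)$.

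Now $b\asymp X/a\ge X^{1-3\eta}$ and $s'\le3X^{1/2+\eta}$, so Lemma~\ref{cited}.i applies, and its main terms cancel. By partial summation, the sum over $b$ is $O(R\tau(s)s^{-1}(X/a)^{1-\delta_0})$. Summing over $a$ and $s$ gives $O(RX^{1-\delta_0/2})$, which is acceptable.

Finally consider $\alpha_\omega\ast\beta_\omega$. Write $m=ab$ and split into dyadic ranges $N_1<a\le2N_1$, $N_2<b\le2N_2$, with $N_1N_2\asymp X$ and $X^{\eta_1}\ll N_2\ll X^{1/4}$. Fix the class of $b$ modulo $q$, at the cost of a factor $q$. Then $e(gab/q)$ depends only on $a$. By \eqref{mellin}, partial summation in $s$ and the divisor bound, it suffices to show that
\[
\sum_{\substack{s\le Y\\(s,h_g)=1}}\sum_{a,b}\alpha(a)\beta(b)u_R(ab\overline{h_g};s)\ll\frac{X^{1+\epsilon}}R
\]
for $Y\le3\sqrt X$ and for all $\alpha,\beta$ bounded by $1$ and supported in these ranges.

Lemma~\ref{cited}.ii handles the intervals $(Y/2,Y]$, $(Y/4,Y/2],\dots$ whose lower endpoint exceeds $X^{2/5}$. For the remaining $s\le2X^{2/5}$, write $s=dt$, where $d>R$ is the conductor of the character. Use $\varphi(s)\ge\varphi(d)\varphi(t)$, fix $t$, and split $d$ dyadically. The Cauchy--Schwarz and large sieve inequalities bound this part by
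\[
\ll X^\epsilon\max_{R\le Z\le2X^{2/5}}Z^{-1}(Z^2+N_1)^{1/2}(Z^2+N_2)^{1/2}X^{1/2}\ll\frac{X^{1+\epsilon}}R,
\]
since $N_1,N_2\ge R^2$.
\end{proof}

To treat the small conductors, define for a primitive character $\xi$
\[
T_g(\xi,t)=\sup_{r>0}\Big|\sum_{(m,t)=1}f(gm)\xi(m)U(gm,r)\Big|.
\]

\begin{lemma}\label{small}
Uniformly for $1\le t\le X$, and for every $N$,
\begin{align}
\sum_{1<\cond\xi\le R^2}T_g(\xi,t)&\ll X\LL^B,\label{ls}\\
\sum_{1<\cond\xi\le R^2}\frac{T_g(\xi,t)}{\varphi(\cond\xi)}&\ll X\LL^{-N}.\label{bv}
\end{align}
\end{lemma}
\begin{proof}
There are at most $R^4$ characters, and we use \eqref{dec} again. The term $f^\flat$ contributes $O(R^4X^{1-\eta/3})$ to \eqref{ls}.

The sum of $\xi(n)\ind_{(n,t)=1}$ over any interval is $O(\tau(t)R^2)$. Opening $\tau_i$ and summing first over its largest variable, we see that $\lambda_i\ast\tau_i$ contributes $O(R^6X^{2/3+3\eta+\epsilon})$.

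For $\alpha_\omega\ast\beta_\omega$ we split dyadically as before and apply \eqref{mellin}, whose bound is uniform in $r$. Since $N_1,N_2\ge R^4$, the large sieve gives
\[
\ll(R^4+N_1)^{1/2}(R^4+N_2)^{1/2}X^{1/2}\LL^B\ll X\LL^B.
\]
This proves \eqref{ls}.

By \eqref{ls}, it remains to treat in \eqref{bv} the conductors up to a fixed power of $\LL$. For these we claim that $T_g(\xi,t)\ll X\exp(-\LL^{1/3})$. When $z=0$ this is the Siegel--Walfisz theorem. When $z>0$, comparing Euler products gives
\[
\sum_{(m,t)=1}f(gm)\xi(m)m^{-s}=L(s,\xi)^zG(s),
\]
where $G$ is holomorphic for $\operatorname{Re}s\ge3/4$ and satisfies there
\[
G(s)\ll\exp\Big(B\sum_{p\mid t}p^{-3/4}\Big)\ll\exp(B\LL^{1/4}).
\]
By the classical zero-free region and Siegel's theorem, $L(s,\xi)^z$ is holomorphic and $O(\LL^B)$ for $|\operatorname{Im}s|\le\exp(\sqrt\LL)$ and $\operatorname{Re}s\ge1-c_0/\sqrt\LL$, for some $c_0>0$. The Mellin transform of $U(\cdot,r)$ decays rapidly, uniformly in $r$. Moving the contour proves the claim, and hence \eqref{bv}.
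\end{proof}

\begin{proof}[Proof of Theorem~\ref{expsum}]
Let $\mathcal G(\chi)=\sum_{b\bmod q}\chi(b)e(b/q)$, so that $|\mathcal G(\chi)|\le\sqrt q$, $\mathcal G(\chi_0)=-1$ and
\begin{equation}\label{gauss}
\ind_{q\nmid n}\,e(n/q)=\frac1{q-1}\sum_{\chi\bmod q}\mathcal G(\bar\chi)\chi(n).
\end{equation}
By \eqref{open} and Lemma~\ref{large}, $S^*(q)$ equals
\begin{equation}\label{chars}
\frac2{q-1}\sum_{g\mid h}\sum_{\chi\bmod q}\mathcal G(\bar\chi)\chi(g)\sum_s\sum_{\substack{\psi\bmod s\\\cond\psi\le R}}\frac{\bar\psi(h_g)}{\varphi(s)}\sum_mf(gm)\chi\psi(m)U(gm,gs),
\end{equation}
up to an error $O(qX^{1+\epsilon}/R)=O(X^{1+\epsilon}/q^2)$.

Write $s=q^js_1$ with $q\nmid s_1$, and $\psi=\psi_1\psi_2$ with $\psi_1$ modulo $s_1$ and $\psi_2$ modulo $q^j$. Let $\xi_1$ and $\xi_2$ be the primitive characters inducing $\psi_1$ and $\chi\psi_2$. Put $d=\cond\xi_1$ and $s_1=dt$. Then $t\le3\sqrt X$, $\varphi(s)\ge\varphi(q^j)\varphi(d)\varphi(t)$ and
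\[
\chi\psi(m)=\xi_1\xi_2(m)\ind_{(m,tq)=1}.
\]

\noindent\textit{The terms with $\xi_2\ne1$.}
The character $\xi=\xi_1\xi_2$ is primitive, and its conductor is a multiple of $q$ not exceeding $R^2$. So the sum over $m$ is at most $T_g(\xi,t)$ in absolute value. Given $j,t,\xi$, there is at most one pair $(\chi,\psi_2)$ if $j=0$, and there are at most $q-1$ pairs otherwise. After summing over $j$, these terms contribute
\[
\ll q^{-1/2}\sum_{g\mid h}\sum_{t\le3\sqrt X}\frac1{\varphi(t)}\sum_{\substack{\cond\xi\le R^2\\q\mid\cond\xi}}T_g(\xi,t).
\]
Each $\xi$ occurs for $O(\LL)$ primes $q$. By \eqref{ls}, the sum of these contributions over all $q$ is therefore
\begin{equation}\label{offdiag}
\ll Q^{-1/2}X\LL^{B}.
\end{equation}

\noindent\textit{The terms with $\xi_2=1$ and $\xi_1\ne1$.}
When $\xi_2=1$ there are two possibilities. Either $\chi$ and $\psi_2$ are both principal, or $\chi\ne\chi_0$, $j\ge1$, $qd\le R$ and $\psi_2$ is induced by $\bar\chi$. In both cases the sum over $m$ does not depend on $\chi$, and $\chi(g)\bar\psi_2(h_g)=\chi(h)$. We sum over $\chi$ before taking absolute values. By \eqref{gauss}, the sum of $\mathcal G(\bar\chi)\chi(h)/(q-1)$ over the permitted $\chi$ is
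\[
\varepsilon_{j,d}=\begin{cases}e(h/q)&\text{if }j\ge1\text{ and }qd\le R,\\-1/(q-1)&\text{otherwise.}\end{cases}
\]
Thus $\sum_{j\ge0}|\varepsilon_{j,d}|/\varphi(q^j)\ll1/q$. By \eqref{bv}, with $tq$ in place of $t$, the terms with $\xi_1\ne1$ contribute $O(X\LL^{-N}/q)$ for every $N$.

\smallskip
\noindent\textit{The terms with $\xi_1=\xi_2=1$.}
Their contribution to \eqref{chars} is
\[
2\sum_{q\nmid n}f(n)W(n)\sum_{g\mid(n,h)}\sum_{j\ge0}\frac{\varepsilon_{j,1}}{\varphi(q^j)}\sum_{(t,qnh/g^2)=1}\frac1{\varphi(t)}V\Big(\log\frac n{(gq^jt)^2}\Big).
\]
The terms $j\ge2$ give $O(X^{1+\epsilon}/q^2)$. With the same error, we may replace $\varepsilon_{j,1}/\varphi(q^j)$ by $-1/q$ for $j=0$ and by $1/q$ for $j=1$. The factor $V$ lies between $\ind_{t\le Y/2}$ and $\ind_{t\le2Y}$, where $Y=\sqrt n/(gq^j)$. Also $\kappa(q\ell)=\kappa(\ell)(1+O(1/q))$. So, by \eqref{phi}, for $j\le 1$ the sum over $t$ is
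\[
\kappa(nh/g^2)\big(\tfrac12\LL-j\log q+O(\log\LL)\big).
\]
The terms $\frac12\LL$ cancel. Dropping the condition $q\nmid n$ costs $O(X^{1+\epsilon}/q^2)$, and \eqref{mean} shows that the contribution is
\begin{equation}\label{part1}
\big(-2\theta+o(1)\big)\frac{CX\LL^z}q,
\end{equation}
uniformly in $q$.

\smallskip
\noindent\textit{The multiples of $q$.}
It remains to evaluate $S(q)-S^*(q)$. This vanishes if $z=0$. If $z>0$, it equals
\[
z\sum_mf(m)\tau(qm-h)W(qm)+O(X^{1+\epsilon}/q^2).
\]
We apply Lemma~\ref{cited}.iii with $x\asymp X/q$, together with partial summation. Writing $r=gt$ with $g=(h,r)$, we get from \eqref{phi}, for $qm\asymp X$,
\[
\sum_{\substack{r\le\sqrt{qm}\\(qm,r)=(h,r)}}\frac2{\varphi(r/(h,r))}=\rho(qm)\big(\LL+O(\log\LL)\big)=(1+o(1))\rho(m)\LL.
\]
By \eqref{mean} with $x=X/q$, it follows that
\begin{equation}\label{part2}
S(q)-S^*(q)=\big(z(1-\theta)^{z-1}+o(1)\big)\frac{CX\LL^z}q .
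\end{equation}

We add \eqref{part1} and \eqref{part2} and sum over $q$. Since $\sum_q1/q\sim(\log2)/(\theta\LL)$ and \eqref{offdiag} is negligible, the theorem follows.
\end{proof}

\section{A quadratic inequality}
The next lemma applies to a general sequence, and $q$ is no longer assumed to be prime.

\begin{lemma}\label{gram}
Let $a_n\ll n^{1/10}$, let $M$ be a smooth main term, and let $1\le H\le X^{1/3}$ and $Q=2H$. Put
\[
D(x)=\sum_{x<n\le x+H}a_n-M(x+H)+M(x).
\]
Then
\[
\sum_{Q<q\le2Q}|S(q)|^2\ll\frac X{Q^2}\int_X^{2X}|D(x)|^2\,dx+Q^3X^{1/5}.
\]
\end{lemma}
\begin{proof}
Let $\phi_q(x)=W(x)e(x/q)$ and $J_q=\int D\phi_q$. The Gram matrix of the $\phi_q$ has diagonal entries $O(X)$. For $q\ne q'$ we have $|1/q-1/q'|\ge1/(4Q^2)$, so integration by parts bounds the other entries by $O(Q^2)$. The norm of this matrix is thus $O(X+Q^3)=O(X)$, and therefore
\begin{equation}\label{bessel}
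\sum_{Q<q\le2Q}|J_q|^2\ll X\int_X^{2X}|D(x)|^2\,dx.
\end{equation}
The derivative of $(M(x+H)-M(x))W(x)$ is $O(HX^{-9/10})$. Integrating by parts, $M$ contributes $O(Q^2X^{1/10})$ to $J_q$. The sequence contributes
\[
\sum_na_n\int_{n-H}^nW(x)e(x/q)\,dx=\frac{q(1-e(-H/q))}{2\pi i}S(q)+O(Q^2X^{1/10}),
\]
because $W(x)=W(n)+O(H/X)$ in the integral. As $1/4\le H/q<1/2$, we have $|1-e(-H/q)|\ge\sqrt2$. Hence $S(q)\ll|J_q|/Q+QX^{1/10}$, and \eqref{bessel} gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sqf}]
Let $0<\epsilon<1/6$, $a_n=\mu^2(n)\mu^2(n+1)$, $H=X^{1/3-\epsilon}$ and $Q=2H$. We evaluate $S(q)$ for $q=p^2\in(Q,2Q]$, starting from
\[
a_n=\sum_{d_1^2\mid n,\ d_2^2\mid n+1}\mu(d_1)\mu(d_2).
\]

The terms with $d_1d_2>X^{1/3}$ are bounded by an argument of Estermann \cite{Es}. Restrict $d_1$ and $d_2$ to dyadic ranges with $d_1d_2\asymp Z$. Counting $n$ for each pair $(d_1,d_2)$, we find $O(X/Z+Z)$ terms. On the other hand, there are $O(X^2/Z^2)$ possible pairs $u=n/d_1^2$, $v=(n+1)/d_2^2$. For each of them, the Pell equation $vd_2^2-ud_1^2=1$ has $O(\LL)$ solutions in our range. We use the first bound for $Z\le X^{2/3}$ and the second otherwise, and get $O(X^{2/3}\LL^3)$ in total.

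For each squarefree $m=d_1d_2\le X^{1/3}$, the integer $n$ runs over $\tau(m)$ classes modulo $m^2$. If $p\nmid m$, then $1/q$ is at distance at least $1/(qm^2)\gg X^{\epsilon-1}$ from every fraction with denominator $m^2$. Poisson summation then shows that each class contributes $O(X^{-1})$. If $p\mid m$, then $n\equiv0$ or $-1\pmod q$, and each class contributes $(1+O(1/q))X/m^2+O(1)$. Completing the sum over $m$, we obtain
\[
S(q)=-\frac{2X}q\prod_{p'\ne p}\Big(1-\frac2{p'^2}\Big)+O\Big(\frac X{q^2}+X^{2/3}\LL^3\Big).
\]
So $|S(q)|\gg X/Q$ for $\gg\sqrt Q/\LL$ values of $q$. Lemma~\ref{gram}, with $M(x)=x\prod_p(1-2/p^2)$, now gives $X^{-1}\int_X^{2X}|D|^2\gg\sqrt Q/\LL$. Since $D(x)$ is the difference of two values of the error term, the proposition follows.
\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{short}]
Let $a_n=f(n)\tau(n-h)$ and $Q=2H$. There are $O(Q/\LL)$ primes in $(Q,2Q]$, and $z(1-\theta)^{z-1}\neq2\theta$. So Theorem~\ref{expsum} and the Cauchy--Schwarz inequality give
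\[
\sum_{Q<q\le2Q}|S(q)|^2\gg\frac{X^2\LL^{2z-1}}Q .
\]
We compare this with Lemma~\ref{gram}, in which $D(x)=E(x+H)-E(x)$. The term $Q^3X^{1/5}$ is negligible because $\theta<1/4$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
At most one value of $\theta$ is excluded in Theorem~\ref{short}, so we may apply it with some $\theta\in(\theta_0/2,\theta_0]$. This gives
\[
\sup_{X\le x\le3X}|E(x)|\gg X^{\theta/2}\LL^{z-1/2},
\]
and we may take $c=\theta_0/4$.
\end{proof}

\end{document}
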